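# Uncomputable Limits of Noisy DNA Storage Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A DNA storage system writes data on an unordered pool of $M$ molecules and reads it by random sampling. With error-free reads, its capacity has a closed form. We show that when the reads pass through a general discrete memoryless channel, there are two regimes in which no computable formula exists. For long molecules and coverage depth $M^\gamma$, with $\gamma>0$ arbitrarily small, no algorithm can distinguish channels of capacity zero from channels with almost the noiseless capacity. For short molecules and constant coverage depth, no algorithm can compute the exponent with which the number of storable bits grows, even when only an arbitrarily small fraction of the nucleotides can be misread. Both results concern one encoder, one decoder, a known channel and vanishing error probability.

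## 1 Introduction

DNA can hold data at very high density and for a very long time, but it is accessed in an unusual way. The data is spread over $M$ molecules of length $L$, which are mixed in a pool. A sequencer returns $N$ random samples from the pool, with no indication of their origin.

Heckel, Shomorony, Ramchandran and Tse [HSRT17] determined the capacity of this model for error-free reads. Over an alphabet of size $q$, with $L=\beta\log_qM$ and $N=cM$, it is $(1-e^{-c})(1-1/\beta)$ symbols per stored symbol when $\beta>1$, and zero otherwise. They proposed two directions for further study: sequencing errors, and molecules with $\beta\le1$, which store many bits even though their rate is zero.

The natural goal of this program is a formula for the amount of storable data in terms of the sequencing channel $W$, the molecule length and the coverage depth. Since $W$ acts independently on every symbol of every read, one might expect a single-letter formula.

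**Contributions:** We prove that no general formula of this kind exists. Fix $\beta>1$ and $\gamma,\eta>0$, and let $N=M^{1+\gamma}$. From any Turing machine we construct a memoryless sequencing channel whose storage capacity satisfies

$$
C_s\ge 1-1/\beta-\eta\quad\text{if the machine halts},\qquad C_s=0\quad\text{otherwise}.
$$

Every channel has $0\le C_s\le1-1/\beta$, so no algorithm improves on the trivial estimate in the worst case. Our second result keeps the coverage depth constant and takes $\beta\le1$. The number of storable bits then grows like a power of $M$, and we show that the exponent is uncomputable.

The source of the difficulty is that misread molecules form a background against which the other molecules must be detected. A good pool directs this background away from its own molecules. We show that the best way of doing so can require dependencies among the positions of a molecule that encode the halting problem.

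**Related literature:** For constant depth and $\beta>1$, capacity results with noise were obtained in [SH21, LSWY23], and single-letter bounds for general memoryless channels in [WM22]. Liu and Raviv [LR26] recently settled the binary symmetric case with one read per molecule. The noiseless short-molecule scaling was conjectured in [SH22] and proved in [GSW25, TWG25]. The work closest to our setting is [GSW26, TWG26, SWG26], which gives bounds and codes for noisy short molecules under various assumptions on the channel. Our second result shows that this line of work cannot end in a computable characterization for all channels, even of the exponent.

Capacity is known to be uncomputable for channels with memory [EP18, BSP20]. Recent preprints establish uncomputability for quantum capacity [QC26] and Gaussian networks [GN26]. As in [QC26], we start from the subgroup tests of Bowen, Chapman, Lubotzky and Vidick [BCLV24, BCV24], which build on $\mathrm{MIP}^*=\mathrm{RE}$ [JNVWY20], and we make a memoryless channel test a finite structure of unknown size.

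Our intermediate problem involves a quadratic form of the kind found in Gallager's expurgated bound [Gal65]. The converse uses Maurey's sampling argument [Pis81] and the covering bound of Yang and Barron [YB99]. We also use the Friedgut–Kalai–Naor theorem [FKN02].

**Outline:** Section 2 defines the model. Section 3 treats long molecules and Section 4 short ones. Section 5 discusses the scope of the results. The combinatorial lemma that carries the undecidability is proved in the appendix.

## 2 Problem Setting

Let $\Sigma$ be an alphabet of size $q$. Our alphabet sizes are powers of four, so a symbol can be viewed as a block of nucleotides. A *sequencing channel* is a stochastic matrix $W$ from $\Sigma$ to $\Sigma$. We write $W^L$ for its $L$-th tensor power, and use the same notation for other matrices.

A *pool* is a multiset of $M$ strings in $\Sigma^L$. If its empirical distribution is $\mu$, the decoder receives $N$ independent reads with law $\mu W^L$. A code $\mathcal C$ assigns a pool to each of $|\mathcal C|$ messages and specifies a decoder. A sequence of codes is *reliable* if its average error probability tends to zero as $L\to\infty$. The channel is fixed and known, and $M=\lceil q^{L/\beta}\rceil$.

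For $\beta>1$ and $N=\lceil M^{1+\gamma}\rceil$, the *storage capacity* is

$$
C_s(W)=\sup\ \liminf_{L\to\infty}\frac{\log_q|\mathcal C|}{ML}.
$$

For $\beta\le1$ and $N=\lceil cM\rceil$, the *storage exponent* is

$$
E_s(W)=\sup\ \liminf_{L\to\infty}\frac{\ln\ln|\mathcal C|}{\ln M}.
$$

Both suprema are over reliable sequences. Counting multisets gives $C_s\le1-1/\beta$ [HSRT17] and $E_s\le\beta$.

A function of $W$ is *computable* if an algorithm evaluates it to any requested accuracy from the rational entries of $W$. We write $d_H$ for Hamming distance and $[n]=\{1,\dots,n\}$.

## 3 Storage Capacity

**Theorem 1.** *Fix rationals $\beta>1$, $\gamma>0$ and $0<\eta<1-1/\beta$. There is an algorithm that maps a Turing machine to an invertible sequencing channel $W$ with positive rational entries, such that $C_s(W)\ge1-1/\beta-\eta$ if the machine halts, and $C_s(W)=0$ if it does not.*

This excludes every formula that can be evaluated to arbitrary accuracy, including finite-letter formulas with auxiliary variables of computably bounded size. It also limits converse bounds.

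**Corollary 1.** *For every computable upper bound $U$ on $C_s$, there is a channel with $C_s(W)=0$ and $U(W)\ge1-1/\beta-\eta$.*

Indeed, otherwise a machine would run forever exactly when its channel has $U(W)<1-1/\beta-\eta$, and the non-halting machines could be enumerated.

The proof of Theorem 1 rests on a measure of how much a set of strings interferes with itself. For a positive matrix $K$ indexed by a finite set $Z$, define the *energy* of a nonempty set $A\subseteq Z^L$ by

$$
\mathcal E(A)=\frac1{|A|^2}\sum_{z,z'\in A}K^L(z,z').
$$

The following lemma is proved in the appendix.

**Lemma 1.** *Given a Turing machine and an integer $\rho\ge1$, one can compute a finite set $Z$, a positive rational matrix $K$ on $Z\times Z$ with row sums at most $1/2$, an integer $h\ge2$, and rationals $Q,\delta>0$, such that the following holds for all large $L$.*

*(a) If the machine halts, some $A\subseteq Z^L$ has $|A|\ge h^L/2$ and $\mathcal E(A)\le(Qe^{\delta})^L$.*

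*(b) If it does not halt, every nonempty $A\subseteq Z^L$ has*

$$
\mathcal E(A)\ge (Qe^{13\rho\delta})^L\,(|A|/h^L)^\rho .
$$

### 3.1 The Sequencing Channel

We fix rationals $0<a<1$ and $b>a$, and design a channel for about $q^{aL}$ different molecules and $q^{bL}$ reads. For Theorem 1 we will take $a=1/\beta$ and $b=(1+\gamma)/\beta$.

Apply Lemma 1 with $\rho=\lceil b/a\rceil$. Make $K$ stochastic by adding a column $\bot$, and let $\kappa>0$ be the smallest entry of the extended matrix.

For integers $q$ and $S$, put $V=\lfloor(q-1)/(|Z|S)\rfloor$. Identify $Z\times[S]\times[V]$ with a proper subset of $\Sigma$, and call the three coordinates the *label*, *tag* and *payload*. The other symbols are *spare*. As an output, a spare symbol has label $\bot$. As an input, it is assigned an arbitrary fixed label in $Z$ and tag in $[S]$.

On an input $x$ with label $z$ and tag $s$, define three channels:

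- $W_0$ draws $z'$ from $K(z,\cdot)$ and returns a uniform symbol among those with output label $z'$.
- $W_1$ returns label $z$, tag $s$ and a uniform payload.
- $W_2$ returns $x$.

The sequencing channel is

$$
W=(1-\varepsilon-\xi)W_0+\varepsilon W_1+\xi W_2 .
$$

We choose a power of four $q$, an integer $S\ge2$, and positive rationals $\varepsilon,\xi$ satisfying

$$
e^{2\delta}<hSq^{-a}<e^{3\delta},\qquad e^{4\delta}<\varepsilon^2Sq^{b-2a}/Q<e^{5\delta}, \tag{1}
$$

$$
(1-1/S)^{-2}<e^\delta,\qquad 1+\frac{\varepsilon+\xi}{\kappa}<e^\delta,\qquad \varepsilon+\xi+\frac1S<Qe^{-3\delta}, \tag{2}
$$

$$
\Big(\sqrt S+\sqrt{1/\kappa}+\sqrt{\xi q/\kappa}\Big)^2<(1-\varepsilon-\xi)Se^\delta, \tag{3}
$$

$$
1+S\varepsilon^{2/\rho}+q\xi^{1/\rho}<S\varepsilon^{2/\rho}e^\delta, \tag{4}
$$

$$
|Z|<q^ae^{-\delta},\qquad V>\max\{1,q^{1-a-\eta}\}. \tag{5}
$$

Such parameters exist. For large $q$, we can meet (1) with $S=\Theta(q^a)$ and $\varepsilon=\Theta(q^{(a-b)/2})$. Then $\varepsilon\to0$, $V=\Theta(q^{1-a})$, and $S\varepsilon^{2/\rho}=\Theta(q^{a-(b-a)/\rho})\to\infty$. Thus (2)–(5) hold if we take $q$ large and then $\xi$ small.

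The determinant of $W$ is a polynomial in $(\varepsilon,\xi)$ that equals $1$ at $(0,1)$, so a small perturbation makes $W$ invertible. Conditions (1)–(5) are strict inequalities between computable numbers, so an exhaustive search finds valid parameters.

In the rest of this section and the next, implied constants may depend on the channel but not on $L$.

### 3.2 Achievability

Suppose that the machine halts, and take $A$ from Lemma 1(a). Labels and tags will serve as an index, and payloads will carry the data.

Let $J=\lceil q^{aL}\rceil$. Draw molecules $x_j=(z_j,s_j,v_j)$, $j\in[J]$, independently and uniformly from $A\times[S]^L\times[V]^L$. The decoder knows the pairs $(z_j,s_j)$. Assume that molecule $j$ is read $n_j$ times in expectation, where the $n_j$ are deterministic and uniformly of order $n=q^{(b-a)L}$. In Theorem 1 we have $M=J$ and $n_j=N/M$.

To test whether the payload of molecule $1$ at position $l_0$ equals $\alpha\in[V]$, give a read $y=(z,s,v)$ the score

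$$
\phi(y)=\Big(\mathbf 1\{v_{l_0}=\alpha\}-\frac1V\Big)\prod_{l=1}^L\mathbf 1\{z_l=z_{1,l}\}\Big(\mathbf 1\{s_l=s_{1,l}\}-\frac1S\Big).
$$

A read containing a spare symbol scores zero. Let $T_\alpha$ be the total score of all reads.

Under $W_0$ the factor at every position has mean zero. Under $W_1$ the factor at $l_0$ has mean zero, and the other factors are unchanged. Hence

$$
\mathbb E[T_\alpha\mid x_1,\dots,x_J]=\xi(\varepsilon+\xi)^{L-1}\sum_jn_j\phi(x_j).
$$

The term $j=1$ is $G\,(\mathbf 1\{v_{1,l_0}=\alpha\}-1/V)$, where

$$
G=n_1\xi(\varepsilon+\xi)^{L-1}(1-1/S)^L .
$$

We compare the two sources of error with $G$.

*Other molecules.* Given $x_1$, the variables $\phi(x_j)$ for $j\ne1$ are independent, with mean zero and second moment at most $1/(|A|S^L)$. By (1) and (2), the second moment of their total contribution, divided by $G^2$, is

$$
O\!\left(\frac{Je^{\delta L}}{(hS)^L}\right)=O(e^{-\delta L}).
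$$

*Sampling noise.* Given the pool, the variance of $T_\alpha$ is at most $\sum_jn_j\mathbb E[\phi(y)^2\mid x_1,x_j]$, where $y$ is a read of $x_j$. We average this over the pool.

For $j\ne1$, averaging over $s_1$ gives a factor of at most $S^{-L}$. By (2), the read has label string $z_1$ with probability at most $e^{\delta L}K^L(z_j,z_1)$. These terms therefore contribute

$$
O\big(nJS^{-L}e^{\delta L}\mathcal E(A)\big)=O\big(nJ(Qe^{2\delta}/S)^L\big).
$$

The term $j=1$ is at most $n_1(\varepsilon+\xi+1/S)^L$, which obeys the same bound by (1) and (2). Since $G^2=\Omega(n^2(\varepsilon^2e^{-\delta})^L)$, the mean variance divided by $G^2$ is

$$
O\!\left(\Big(\frac{Qe^{3\delta}}{\varepsilon^2Sq^{b-2a}}\Big)^L\right)=O(e^{-\delta L}).
$$

By Chebyshev's inequality and a union bound over $\alpha$, the maximizer of $T_\alpha$ equals $v_{1,l_0}$ with probability $1-O(e^{-\delta L})$. The same holds for every molecule and position. We may therefore fix the pairs $(z_j,s_j)$ so that, for uniform payloads, the expected fraction of wrong payload symbols is at most some $p_L\to0$.

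Finally, take a Gilbert–Varshamov code in $[V]^{JL}$ with relative distance greater than $2\sqrt{p_L}$ and size $V^{(1-o(1))JL}$. A uniformly random translate of a codeword, modulo $V$, is uniform. By Markov's inequality, some translate of the code has average error probability at most $\sqrt{p_L}$. With $M=J$, this gives $C_s\ge\log_qV>1-a-\eta$.

### 3.3 Motivation for Converse

Suppose now that the machine does not halt. By Lemma 1(b), every choice of labels produces too much background for the scheme above. A converse must also handle codes that have no index, that repeat molecules, or that choose their labels according to the message.

We therefore show that the read distribution of *every* pool has a short approximate description. Reads that preserve few tags and payloads depend only on low-dimensional marginals of the pool, and we record those marginals exactly. The remaining part of the distribution is approximated by a random sample of the molecules. The error of this sample is measured relative to the background, so high energy makes the approximation accurate.

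### 3.4 Converse

Put $k=\lceil(q^ae^{-\delta})^L\rceil$.

**Lemma 2.** *Suppose that the machine does not halt and that $\ln M=O(L)$. There is a family $\mathcal F$ of distributions on $\Sigma^L$, with $\ln|\mathcal F|=O(L^3k)$, such that every nonempty pool $\mu$ of at most $M$ molecules satisfies*

$$
\min_{\nu\in\mathcal F}D(\mu W^L\,\|\,\nu)=O(L^3kq^{-bL}).
$$

*Proof.* Write $P=\mu W^L$. Let $\zeta$ be the distribution of the label string under $\mu$, and set

$$
F(z')=\sum_z\zeta(z)K^L(z,z'),\qquad z'\in(Z\cup\{\bot\})^L .
$$

The nonzero values of $\zeta$ lie in $[1/M,1]$, and the values of $F$ lie in $[\kappa^L,1]$. We can thus partition the support of $\zeta$ into $O(L^2)$ classes, on each of which both $\zeta$ and $F$ vary by a factor of at most two. On a class $A$, the average of $F$ is at least $|A|\,\mathcal E(A)\min_A\zeta$. Consequently

$$
\sum_{z\in A}\frac{\zeta(z)}{F(z)}\le\frac4{\mathcal E(A)}. \tag{6}
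$$

Expand

$$
W^L=\sum_{\pi\in\{0,1,2\}^L}(1-\varepsilon-\xi)^{\ell_0}\varepsilon^{\ell_1}\xi^{\ell_2}\;W_{\pi_1}\otimes\dots\otimes W_{\pi_L},
$$

where $\ell_i$ counts the entries of $\pi$ equal to $i$. For molecules whose label string lies in a class $A$, call $\pi$ *heavy* if

$$
\varepsilon^{\ell_1}\xi^{\ell_2/2}>\tau_A:=\varepsilon^L\big(|A|(Se^\delta)^L/k\big)^{\rho/2},
$$

and *light* otherwise. On the support of $\mu$, this gives a decomposition $W^L=W_{\rm heavy}+W_{\rm light}$ into nonnegative parts.

*The heavy part.* The term $\pi$ depends on a molecule only through its label string, its tags where $\pi_l=1$, and its symbols where $\pi_l=2$. The contribution of class $A$ to $\mu W_{\rm heavy}$ is therefore determined by the pool size and a list of counts in $\{0,\dots,M\}$. By (4), the length of this list is at most

$$
|A|\sum_{\pi\text{ heavy}}S^{\ell_1}q^{\ell_2}\le|A|\,\tau_A^{-2/\rho}\big(1+S\varepsilon^{2/\rho}+q\xi^{1/\rho}\big)^L\le k. \tag{7}
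$$

*The light part.* Let $x$ have label string $z\in A$. Then $W_{\rm light}(y|x)\le\tau_AH^L(y|x)$, where $H=W_0+W_1+\sqrt\xi\,W_2$.

Let $z'$ be the output label string of $y$, and let $u(y_l)$ be the reciprocal of the number of symbols with output label $z'_l$. Keep only the term $\pi=(0,\dots,0)$ in $P$, and use $F(z')\ge\kappa^{d_H(z,z')}F(z)$. This gives

$$
P(y)\ge(1-\varepsilon-\xi)^LF(z)\prod_l u(y_l)\,\kappa^{\mathbf 1\{z'_l\ne z_l\}} .
$$

At position $l$, consider the weighted norm $\|f\|^2=\sum_{y_l}f(y_l)^2\kappa^{-\mathbf 1\{z'_l\ne z_l\}}/u(y_l)$. We have

$$
\|W_0(\cdot|x_l)\|^2\le1/\kappa,\qquad\|W_1(\cdot|x_l)\|^2=S,\qquad\|W_2(\cdot|x_l)\|^2\le q/\kappa .
$$

The triangle inequality and (3) now yield

$$
\sum_y\frac{W_{\rm light}(y|x)^2}{P(y)}\le\frac{\tau_A^2(Se^\delta)^L}{F(z)}.
$$

Let $\Gamma$ be the average of the left side over $x\sim\mu$. Applying (6), Lemma 1(b) and (1), we obtain

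$$
\begin{aligned}
\Gamma&\le4\sum_A\Big(\frac{\varepsilon^2Se^{\delta}}{Qe^{13\rho\delta}}\Big)^L\Big(\frac{(hSe^\delta)^L}{k}\Big)^\rho\\
&\le O(L^2)\big(q^{2a-b}e^{(6-8\rho)\delta}\big)^L=O(L^2k^2q^{-bL}).
\end{aligned} \tag{8}
$$

*The description.* Draw $x_1,\dots,x_k$ independently from $\mu$, and put

$$
\widehat P=\mu W_{\rm heavy}+\frac1k\sum_{j=1}^kW_{\rm light}(\cdot|x_j).
$$

This nonnegative function has mean $P$, and $\mathbb E\sum_y(\widehat P-P)^2/P\le\Gamma/k$. Hence some sample satisfies $\|\sqrt{\widehat P}-\sqrt P\|_2^2\le\Gamma/k$.

Describe the pool by its size, its classes, the counts in (7), and such a sample. The description determines $\widehat P$. By (5), the logarithm of the number of descriptions is

$$
O\big(L+|Z|^L\ln L+L^3k+Lk\big)=O(L^3k).
$$

For each description that occurs, choose one pool having it, and put the read distribution of that pool in $\mathcal F$. By the triangle inequality, every $P$ has a representative $\nu$ with $\|\sqrt P-\sqrt\nu\|_2^2\le4\Gamma/k$.

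Since $W$ is positive, $P/\nu\le e^{O(L)}$. For $0\le t\le e^{O(L)}$ we have $t\ln t-t+1\le O(L)(\sqrt t-1)^2$. Thus $D(P\|\nu)=O(L\Gamma/k)$, and (8) finishes the proof. ∎

Compare the law of the reads with the uniform mixture of the distributions $\nu^{\otimes N}$, $\nu\in\mathcal F$. For any code this gives

$$
I(\text{message};\text{reads})\le\ln|\mathcal F|+N\max_\mu\min_{\nu\in\mathcal F}D(\mu W^L\|\nu). \tag{9}
$$

In Theorem 1 we have $N=\Theta(q^{bL})$ and $M=\lceil q^{aL}\rceil$. By Lemma 2 and Fano's inequality, every reliable sequence satisfies $\ln|\mathcal C|=O(L^3Me^{-\delta L})$. Hence $C_s=0$, which completes the proof of Theorem 1.

## 4 Short Molecules

When molecules are short, each string can be stored many times. Constant coverage of the pool then amounts to deep coverage of each string, and the same construction applies.

**Theorem 2.** *Fix rationals $0<\beta\le1$, $c>0$ and $p>0$. There is an algorithm that maps a Turing machine to an invertible rational sequencing channel $W'$ and rationals $e_0<e_1$, such that $E_s(W')\ge e_1$ if the machine halts, and $E_s(W')\le e_0$ if it does not. The channel never alters more than a fraction $p$ of the nucleotides of a read. In particular, $E_s$ is not computable.*

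*Proof.* Take an integer $r\ge1/p$. Construct $W$ as in Section 3.1 with

$$
a=1/2,\qquad b=(r+1)/\beta-r\ge1,\qquad\eta=1/4 .
$$

Let $W'$ act on $\Sigma\times\Sigma^r$ by applying $W$ to the first component and leaving the second unchanged. Then $M=\lceil q^{(r+b)L}\rceil$ and $N=\Theta(M)$. The unchanged components divide a pool into $q^{rL}$ subpools, and every read identifies its subpool.

Suppose that the machine halts. Place $J$ molecules in each subpool as in Section 3.2, and repeat them as evenly as possible to reach a total of $M$. Each is read $\Theta(q^{(b-a)L})$ times in expectation. The analysis of Section 3.2 applies, with reads from other subpools scoring zero. One outer code across all payloads gives $\ln|\mathcal C|=\Omega(Lq^{(r+a)L})$. Hence

$$
E_s\ge e_1:=\beta\,\frac{r+1/2}{r+1}.
$$

Suppose that it does not halt. Describe a pool by the size of each subpool and, for each nonempty subpool, its representative from Lemma 2. The logarithm of the number of descriptions is $O(q^{rL}L^3k)$. The divergence from the described read distribution is a weighted average of the subpool divergences, so it is $O(L^3kq^{-bL})$. As in (9), reliable codes have $\ln|\mathcal C|=O(q^{rL}L^3k)$. Since $\ln q\le q$,

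$$
E_s\le e_0:=\beta\,\frac{r+1/2-\delta/q}{r+1}.\qquad∎
$$

## 5 Concluding Remarks

Random sampling from an unordered pool has a simple capacity, and so does memoryless noise. We have shown that their combination has uncomputable limits, both for deeply sequenced long molecules and for short molecules at constant depth. Computable characterizations in these regimes must therefore restrict the sequencing channel.

**Model limitations:** Our channels are built for the reduction and do not model an existing sequencer. They are memoryless on blocks of nucleotides, with a block size that is independent of $L$ but depends on the Turing machine. The gap $e_1-e_0$ in Theorem 2 also depends on the machine. We make no claim about the capacity for $\beta>1$ at constant depth.

**Future work:** It remains open whether $C_s$ and $E_s$ are computable when the noise acts independently on single nucleotides. It would also be interesting to know whether Theorem 2 holds with a gap that does not depend on the machine.

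## References

[BCLV24] L. Bowen, M. Chapman, A. Lubotzky, T. Vidick. The Aldous–Lyons conjecture I: Subgroup tests. arXiv:2408.00110.

[BCV24] L. Bowen, M. Chapman, T. Vidick. The Aldous–Lyons conjecture II: Undecidability. arXiv:2501.00173.

[BSP20] H. Boche, R. F. Schaefer, H. V. Poor. Shannon meets Turing: Non-computability and non-approximability of the finite state channel capacity. arXiv:2008.13270.

[EP18] D. Elkouss, D. Pérez-García. Memory effects can make the transmission capability of a communication channel uncomputable. *Nature Communications*, 2018.

[FKN02] E. Friedgut, G. Kalai, A. Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. *Advances in Applied Mathematics*, 2002.

[Gal65] R. G. Gallager. A simple derivation of the coding theorem and some applications. *IEEE Trans. Inf. Theory*, 1965.

[GN26] The uncomputability of Gaussian network capacity. arXiv:2612.51166.

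[GSW25] Y. Gerzon, I. Shomorony, N. Weinberger. Capacity of frequency-based channels: Encoding information in molecular concentrations. *IEEE Trans. Inf. Theory*, 2025.

[GSW26] Y. Gerzon, I. Shomorony, N. Weinberger. On the capacity of noisy frequency-based channels. arXiv:2601.10329.

[HSRT17] R. Heckel, I. Shomorony, K. Ramchandran, D. N. C. Tse. Fundamental limits of DNA storage systems. *ISIT*, 2017. arXiv:1705.04732.

[JNVWY20] Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen. MIP\*=RE. arXiv:2001.04383.

[LR26] J. Liu, N. Raviv. The capacity of the noisy torn paper channel and the noisy shuffling channel. arXiv:2610.19300.

[LSWY23] A. Lenz, P. H. Siegel, A. Wachter-Zeh, E. Yaakobi. The noisy drawing channel: Reliable data storage in DNA sequences. *IEEE Trans. Inf. Theory*, 2023.

[McD89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.

[Pis81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1980–81.

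[QC26] The uncomputability of quantum capacity. arXiv:2612.19998.

[SH21] I. Shomorony, R. Heckel. DNA-based storage: Models and fundamental limits. *IEEE Trans. Inf. Theory*, 2021.

[SH22] I. Shomorony, R. Heckel. Information-theoretic foundations of DNA data storage. *Foundations and Trends in Communications and Information Theory*, 2022.

[SWG26] B.-Y. Su, H.-P. Wang, V. Guruswami. Frequency coding over noisy sampling. arXiv:2608.00539.

[TWG25] R. Tamir, N. Weinberger, A. Guillén i Fàbregas. DNA storage in the short molecule regime. arXiv:2511.14284.

[TWG26] R. Tamir, N. Weinberger, A. Guillén i Fàbregas. Concatenated codes for short-molecule DNA storage with sequencing channels of positive zero-undetected-error capacity. arXiv:2602.12800.

[WM22] N. Weinberger, N. Merhav. The DNA storage channel: Capacity and error probability bounds. *IEEE Trans. Inf. Theory*, 2022.

[YB99] Y. Yang, A. Barron. Information-theoretic determination of minimax rates of convergence. *Annals of Statistics*, 1999.

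## 6 Appendix

### 6.1 Proof of Lemma 1

Let $T$ be a finite subset of a finitely generated free group, and let $\mathcal B$ be a family of subsets of $T$. In an action of the group on a nonempty finite set, call a point $y$ *rejected* if $\{w\in T:wy=y\}\in\mathcal B$. We use the following result.

**Theorem 3** ([BCLV24, Section 7] together with [BCV24])**.** *From a Turing machine one can compute such a free group, sets $T,\mathcal B$, and a rational $\lambda\in(0,1)$ with the following properties. If the machine halts, there are finite actions with an arbitrarily small fraction of rejected points. Otherwise, every finite action has at least a fraction $\lambda$ of rejected points.*

The original statement is that a certain subgroup test has sofic value $1$ in the first case and at most $1-\lambda$ in the second. To obtain the form above, let $T$ contain all words used by the test, and reject a point if its stabilizer fails some challenge of positive probability. By enlarging $T$ and letting $\mathcal B$ ignore the new words, we may assume that $T$ contains the identity $e$, the generators and their inverses, and is closed under prefixes.

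**Letters.** Choose $m$ with $|T|4^{-m}\le\chi:=\lambda/(1200\rho)$. Let $\mathbb U=\{\pm1,\pm i\}$ and

$$
Z=\mathbb U^{T\times\{0,\dots,m\}},\qquad h=4^{m+1}.
$$

For a letter $z$, write $z_w=(z_{w,0},\dots,z_{w,m})$. We call $z_e$ its *header*; there are $h$ possible headers. Set $\operatorname{rej}(z)=1$ if

$$
\{w\in T:z_{w,j}=z_{e,j}\text{ for all }j\in[m]\}\in\mathcal B,
$$

and $\operatorname{rej}(z)=0$ otherwise.

A string $z\in Z^L$ has rows $z_{w,j}\in\mathbb U^L$, which we treat as column vectors. We write $g=(g_0,\dots,g_m)$ for a string of headers. The intended strings come from an action on $[L]$ with permutation matrices $U_w$:

$$
z_{w,j}=U_wg_j . \tag{10}
$$

**Pair functions.** Number the pairs $(w,j)$ with $w\ne e$ as $o=1,\dots,o_{\max}$, and give them weights $c_o=|T|^{o_{\max}+1}+|T|^o$. A sum of $|T|-1$ distinct weights has no other representation as a nonnegative integer combination of weights. Indeed, its size forces any representation to have $|T|-1$ summands, and its base-$|T|$ digits then identify them.

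Also number the triples $(w,w',j)$ with $w,w',ww'\in T$ and $j\in[m]$ as $\nu=1,2,\dots$. For letters $z,z'$, define

$$
\begin{aligned}
\omega(z,z')&=\sum_{w\ne e}\sum_{j=0}^m c_{w,j}\operatorname{Im}\big(\overline{z_{e,j}}\,z'_{e,j}-\overline{z_{w,j}}\,z'_{w,j}\big),\\
\psi(z,z')&=\sum_{\nu=(w,w',j)}5^\nu\operatorname{Re}\big(z_{w,0}\,z'_{ww',j}-z_{e,0}\,z'_{w',j}\big),\\
\Phi(z,z')&=\omega(z,z')+\tau\big(\psi(z,z')-\psi(z',z)\big),\\
\Delta(z,z')&=\sum_{w\ne e}\big(\mathbf 1\{z_w\ne z'_w\}-\mathbf 1\{z_e\ne z'_e\}\big).
\end{aligned}
$$

Extend these functions and $\operatorname{rej}$ to strings by summing over positions. The function $\Phi$ is antisymmetric and $\Delta$ is symmetric. Both vanish on any two strings of the form (10) from the same action, because the $U_w$ are permutation matrices and $U_w^{\mathsf T}U_{ww'}=U_{w'}$.

The next lemma, proved in Section 6.2, fixes $\tau$. From now on, implied constants depend only on $T$ and $m$, and are computable from them.

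**Lemma 3.** *There is a computable rational $\tau>0$ with the following property. Suppose that the machine does not halt. For every header string $g$, let $z(g)\in Z^L$ have header $g$. Suppose that*

$$
|\mathbb E\,\Phi(z(g),z(g'))|\le\sigma L \tag{11}
$$

*for every coupling of two uniform header strings $g,g'$. Then $\mathbb E\operatorname{rej}(z(g))\ge(\lambda-\chi-O(\sigma))L$.*

**The kernel.** Let $\theta\in(0,1)$ be a small rational, chosen below in terms of $T,m,\lambda$ only. Put $\delta=\lambda\theta^2/(30\rho)$. Choose positive integers $t_1,t_2,t_3$ with

$$
he^{-t_1}\le\delta/5,\qquad|Z|e^{-t_2/(2\rho)}\le\delta,\qquad\theta t_3\ge2\ln|Z|+t_1+t_2|T|,
$$

and define

$$
K_0(z,z')=\exp\Big(-t_1\mathbf 1\{z_e\ne z'_e\}+t_2\Delta(z,z')+t_3\Phi(z,z')+\theta^2\operatorname{rej}(z)+\theta^2\operatorname{rej}(z')\Big).
$$

Let $\mathcal E_0$ denote energy with respect to $K_0$.

**If the machine halts.** Take disjoint copies of a suitable finite action and add a bounded number of fixed points. For all large $L$, this gives an action on $[L]$ with at most $\chi L$ rejected points.

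For uniform $g$, consider the string (10). A word that moves position $l$ agrees there with the header in all rows $j\in[m]$ with probability $4^{-m}$. Hence $\mathbb E\operatorname{rej}(z)\le2\chi L$. Let $A$ consist of those strings (10) with $\operatorname{rej}(z)\le4\chi L$. Then $|A|\ge h^L/2$. Since $\Phi$ and $\Delta$ vanish on $A\times A$,

$$
\mathcal E_0(A)\le4e^{8\theta^2\chi L}(1/h+e^{-t_1})^L\le4h^{-L}e^{2\delta L/5}. \tag{12}
$$

**If the machine does not halt.** For strings with equal headers we have $\Delta(z,z')\ge d_H(z,z')$. The antisymmetry of $\Phi$ then gives

$$
\tfrac12\big(K_0^L(z,z')+K_0^L(z',z)\big)\ge\exp\big(t_2d_H(z,z')+\theta^2\operatorname{rej}(z)+\theta^2\operatorname{rej}(z')\big). \tag{13}
$$

Let $\operatorname{hd}(A)$ be the set of headers in $A$. Two independent uniform members of $A$ share a header with probability at least $1/|\operatorname{hd}(A)|$. Therefore

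$$
\mathcal E_0(A)\ge\frac{\exp(2\theta^2\min_A\operatorname{rej})}{|\operatorname{hd}(A)|}. \tag{14}
$$

We claim that every nonempty $A$ satisfies

$$
\mathcal E_0(A)\ge\tfrac14h^{-L}e^{\lambda\theta^2L}. \tag{15}
$$

Split $A$ according to whether $\operatorname{rej}(z)\ge\lambda L/2$, and let $A'$ be a part with at least half the elements. As $\mathcal E_0(A)\ge\mathcal E_0(A')/4$, it suffices to show $\mathcal E_0(A')\ge h^{-L}e^{\lambda\theta^2L}$. If $\operatorname{rej}\ge\lambda L/2$ on $A'$, this follows from (14).

Suppose instead that $\operatorname{rej}<\lambda L/2$ on $A'$, and assume for contradiction that $\mathcal E_0(A')<h^{-L}e^{\lambda\theta^2L}\le1$. Every pair in $A'$ then has $K_0^L(z,z')\le|Z|^{2L}$. By the choice of $t_3$ and antisymmetry, $|\Phi|\le\theta L$ on $A'\times A'$.

By (14), $\operatorname{hd}(A')$ has density at least $e^{-\theta^2L}$. Let $\bar d$ be the mean distance from a uniform header string to this set. McDiarmid's inequality [McD89] bounds the density by $e^{-2\bar d^2/L}$, so $\bar d\le\theta L$.

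Define $z(g)$ by taking a member of $A'$ whose header is nearest to $g$ and overwriting that header with $g$. This changes at most $\theta L$ letters on average. Thus (11) holds with $\sigma=O(\theta)$, while $\mathbb E\operatorname{rej}(z(g))\le(\lambda/2+\theta)L$. For a sufficiently small computable $\theta$, this contradicts Lemma 3. This proves (15).

We next bring in the size of $A$. For any $z$,

$$
\sum_{z'\in Z^L}e^{-t_2d_H(z,z')/(2\rho)}\le e^{\delta L}.
$$

If $n_g$ members of $A$ have header $g$ and $z$ is one of them, Jensen's inequality shows that the sum of $e^{t_2d_H(z,z')}$ over these members $z'$ is at least $n_g^{1+2\rho}e^{-2\rho\delta L}$. By (13) and convexity,

$$
\mathcal E_0(A)\ge\frac{e^{-2\rho\delta L}}{|A|^2}\sum_gn_g^{2+2\rho}\ge h^{-L}e^{-2\rho\delta L}(|A|/h^L)^{2\rho}.
$$

Taking the geometric mean with (15) gives

$$
\mathcal E_0(A)\ge\tfrac12h^{-L}e^{14\rho\delta L}(|A|/h^L)^\rho. \tag{16}
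$$

Finally, choose a small rational $Q>0$ and a rational matrix $K$ whose entries are within a factor $e^{\delta/5}$ of those of $hQK_0$, with row sums at most $1/2$. For large $L$, (12) gives (a) and (16) gives (b). ∎

### 6.2 Proof of Lemma 3

Identify $x\in\mathbb U$ with its two *bits*, the real and imaginary parts of $(1+i)x$. For $g$ uniform on $\mathbb U^n$, obtain $g^\circ$ from $ig$ by independently resampling each bit with probability $1/2$. For $f:\mathbb U^n\to\mathbb U$, define

$$
\operatorname{def}(f)=\tfrac12-\mathbb E\operatorname{Im}\big(\overline{f(g)}f(g^\circ)\big).
$$

Call $f$ a *copy* of entry $p$ if $f(g)=ug_p$ for some $u\in\mathbb U$. Since $\mathbb E[g^\circ\mid g]=ig/2$, copies have defect zero.

**Lemma 4.** *We have $\operatorname{def}(f)\ge0$, and $f$ differs from some copy with probability at most $C_0\operatorname{def}(f)$, where $C_0$ is an absolute integer constant.*

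*Proof.* Let $f_d$ be the part of $f$ of degree $d$ in the bits, and put $y=\mathbb E|f_1|^2$. Multiplication by $i$ is a signed permutation of the bits, so

$$
\mathbb E\,\overline{f(g)}f(g^\circ)=\sum_d2^{-d}\,\mathbb E\,\overline{f_d(g)}f_d(ig).
$$

The term $d=0$ is real. The imaginary part is therefore at most $y/2+(1-y)/4$, and so $\operatorname{def}(f)\ge(1-y)/4$.

The Friedgut–Kalai–Naor theorem [FKN02] states that a $\pm1$-valued function of uniform bits with degree-one Fourier weight at least $1-\epsilon$ differs from a single bit, or its negative, with probability $O(\epsilon)$. The number $y$ is the average of the degree-one weights of the two bits of $f$. Applying the theorem to both gives a real-linear $\tilde f$, each of whose bits is a signed input bit, with $\Pr(f\ne\tilde f)=O(\operatorname{def}(f))$. Consequently

$$
\tfrac14\mathbb E|\tilde f(ig)-i\tilde f(g)|^2=\operatorname{def}(\tilde f)\le\operatorname{def}(f)+4\Pr(f\ne\tilde f)=O(\operatorname{def}(f)).
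$$

As $\tilde f$ depends on at most two entries, the left side is either zero or at least $1/32$. In the second case $\operatorname{def}(f)$ is bounded below by an absolute constant, and any copy will do. In the first case $\tilde f$ is complex-linear. The real part of $(1+i)\tilde f$ is a signed input bit, so it equals $\operatorname{Re}((1+i)ug_p)$ for some $u$ and $p$. A complex-linear functional is determined by its real part, so $\tilde f=ug_p$. ∎

We now prove Lemma 3 with $\tau=1/(16C_0\max|\psi|)$, the maximum being over pairs of letters. We repeatedly use the fact that changing $O(\sigma L)$ entries of $z(g)$ on average changes both the expectation in (11) and $\mathbb E\operatorname{rej}(z(g))$ by $O(\sigma L)$.

*Step 1: the entries are copies.* Regard each non-header entry of $z(g)$ as a function of $g$, and let $D$ be the sum of their defects. Use the coupling $g'=g^\circ$. All weights are at least one, so $\mathbb E\,\omega(z(g),z(g'))\ge D$.

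By Lemma 4, replacing every entry by a copy changes at most $C_0D$ entries on average. After this replacement both $\psi$ terms have mean zero, since $\mathbb E[g_pg_{p'}]=0$ for all $p,p'$, including $p=p'$. Before the replacement, their difference therefore has mean at most $8C_0D\max|\psi|$ in absolute value. Hence

$$
\sigma L\ge\mathbb E\,\Phi(z(g),z(g'))\ge D/2 .
$$

At a cost of $O(\sigma L)$ changes, we may thus assume that all entries are copies.

*Step 2: the copies form permutations.* Let $n_{o,p}$ count the copies of header entry $p=(j,l)$ in row $o$. Then

$$
\omega(z(g),z(g'))=\sum_pd_p\operatorname{Im}(\overline{g_p}\,g'_p),\qquad d_p=\sum_{w\ne e}c_{w,j}-\sum_on_{o,p}c_o\in\mathbb Z .
$$

Use the coupling $g'_p=\pm ig_p$, with the sign of $d_p$ (either sign if $d_p=0$). The $\psi$ terms again have mean zero, so $\sum_p|d_p|=O(\sigma L)$.

By the choice of weights, $d_p=0$ means that $p=(j,l)$ is copied exactly once in each row $(w,j)$ and in no other row. After $O(\sigma L)$ further changes, we therefore have

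$$
z_{w,j}=U_{w,j}\,g_j,\qquad U_{e,j}=I,
$$

where each $U_{w,j}$ is *monomial*: it has one nonzero entry, an element of $\mathbb U$, in every row and column. The function $\omega(z(g),z(g'))$ now vanishes identically.

*Step 3: the permutations nearly form an action.* We have

$$
\psi(z(g),z(g'))=\sum_{j=1}^m\operatorname{Re}\big(g_0^{\mathsf T}B_jg'_j\big),\qquad B_j=\sum_{\nu=(w,w',j)}5^\nu\big(U_{w,0}^{\mathsf T}U_{ww',j}-U_{w',j}\big).
$$

Fix $j\in[m]$ and a monomial matrix $Y$. Couple by setting $g'_j=Y\overline{g_0}$ and drawing all other rows of $g'$ afresh. Then $\mathbb E\,\Phi=\tau\operatorname{Re}\operatorname{Tr}(B_jY)$, so $\operatorname{Re}\operatorname{Tr}(B_jY)=O(\sigma L)$.

The entries of $B_j$ are Gaussian integers, with $O(1)$ nonzero entries in each row and column. A constant fraction of the nonzero entries thus lie in distinct rows and columns. Extend their positions to a permutation, and choose $Y$ and its phases so that each nonzero entry on this permutation contributes at least $1$ to $\operatorname{Re}\operatorname{Tr}(B_jY)$. It follows that $B_j$ has $O(\sigma L)$ nonzero entries.

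A sum $\sum_\nu5^\nu y_\nu$ of Gaussian integers with $|y_\nu|\le2$ vanishes only if every $y_\nu$ does. Write $U\approx U'$ if two monomial matrices differ in $O(\sigma L)$ rows. This relation is preserved by multiplying on either side by a monomial matrix. With $U_w=\overline{U_{w,0}}$, we have shown that

$$
U_{ww',j}\approx U_wU_{w',j}\qquad(w,w',ww'\in T,\ j\in[m]).
$$

Taking $w'=e$ gives $U_{w,j}\approx U_w$, and hence $U_{ww'}\approx U_wU_{w'}$.

Let $\Pi$ be the homomorphism from the free group to the monomial matrices that agrees with $U$ on the generators. The relation for $w'=w^{-1}$ handles inverse generators, and induction on prefixes gives $U_w\approx\Pi(w)$ for all $w\in T$. After $O(\sigma L)$ more changes, $z_{w,j}=\Pi(w)g_j$ for all $w\in T$ and $j\in[m]$.

*Step 4: counting rejections.* The homomorphism $\Pi$ defines an action on the $4L$ vectors $u\mathbf e_l$, where $u\in\mathbb U$ and $\mathbf e_l$ is a standard basis vector. A word $w$ fixes $u\mathbf e_l$ exactly when $\Pi(w)_{ll}=1$. In that case $z_{w,j}$ and $g_j$ agree at position $l$ for every $j\in[m]$. Otherwise they all agree there with probability at most $4^{-m}$.

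Thus, except with probability $|T|4^{-m}\le\chi$, letter $l$ is rejected exactly when the points $u\mathbf e_l$ are. By Theorem 3, these points are rejected for at least $\lambda L$ values of $l$. Undoing the $O(\sigma L)$ changes gives $\mathbb E\operatorname{rej}(z(g))\ge(\lambda-\chi-O(\sigma))L$. ∎
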